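\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\set}[1]{\ensuremath{\left\{ #1 \right\}}}

\title[Cover graphs of pathwidth or treewidth two]{A short proof that
  posets with cover graph of pathwidth or treewidth two have bounded
  dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bir\'o, Keller, and Young proved that a poset has dimension at most
  $17$ if its cover graph has pathwidth at most $2$ or, more generally,
  excludes $K_4$ and five other specified graphs as minors. We give a
  short proof that needs only the exclusion of $K_4$ and yields
  Seweryn's bound of $12$. The linear extensions are constructed
  explicitly and checked by a single induction. We also exhibit a poset
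  of dimension at least $5$ whose cover graph has no $K_4$-minor.
\end{abstract}

\maketitle

\section{Introduction}

The search for conditions on the cover graph that keep the dimension of
a poset small goes back to Trotter and Moore \cite{TM}, who proved the
bound $3$ for trees. Felsner, Trotter, and Wiechert \cite{FTW} later
obtained the bound $4$ for outerplanar graphs. On the other hand, the
posets of Kelly \cite{Kelly} have unbounded dimension and cover graphs
of pathwidth at most $3$. This led Joret et al.\ \cite{JMMTWW} to ask
what happens for pathwidth $2$ and for treewidth $2$. The pathwidth
question was settled first.

\begin{theorem}[Bir\'o, Keller, and Young \cite{BKY}]\label{T:BKY}
  Every poset whose cover graph has pathwidth at most $2$ has dimension
  at most $17$. The same bound holds whenever the cover graph has no
  minor in a certain family $\mathcal{F}$, consisting of $K_4$ and five
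  other graphs of pathwidth $3$.
\end{theorem}

Their proof determines the structure of the blocks of the cover graph
and then reduces to the outerplanar theorem in two stages. For
pathwidth $2$, Wiechert \cite{Wiechert} lowered the constant to $6$
with a short proof (we quote this from \cite{Seweryn}). Joret, Micek,
Trotter, Wang, and Wiechert \cite{JMTWW} answered the treewidth
question with the bound $1276$, and a much simpler argument, also
presented in \cite{SewerynThesis}, then gave the following result. It
contains both parts of Theorem~\ref{T:BKY}.

\begin{theorem}[Seweryn \cite{Seweryn}]\label{T:tw}
  Every poset whose cover graph has treewidth at most $2$ has dimension
  at most $12$.
\end{theorem}

The purpose of this paper is to prove these two theorems in a simpler
way. We write down six lists of the elements of the poset, each of
which produces a linear extension, and do the same for the dual poset.
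One induction (Lemma~\ref{lem:key}) shows that these twelve extensions
suffice. The argument involves no block structure, plane embeddings, or
alternating cycles, and it quotes no earlier bound on dimension. Its
only outside ingredient is the textbook description of graphs with no
$K_4$-minor. We do not recover Wiechert's smaller constant for the
special case of pathwidth $2$.

Two ideas are borrowed. Reversing incomparable pairs according to where
up sets and down sets lie in a linear order of the vertices is the
method of \cite{FTW}. Working in a series-parallel supergraph with two
added terminals is due to Seweryn \cite{Seweryn}, and our two easy
lists, $\lambda_5$ and $\lambda_6$, play the role of the in-order
traversal that handles his pairs of type~1. He divides the remaining
pairs into eight classes and rules out alternating cycles by analyzing
a tree-decomposition. Our contribution is the merging rule of
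Definition~\ref{def:lists}, which together with Lemma~\ref{lem:key}
replaces that analysis.

After fixing terminology, we construct the lists and prove the main
result, Theorem~\ref{T:main}. The last section, which is not needed for
that proof, shows that the constant in Theorem~\ref{T:tw} cannot be
less than $5$.

\section{Definitions and Series-Parallel Networks}

All posets and graphs are finite. The \emph{cover graph} of a poset $P$
has an edge $uv$ whenever $u<v$ and no element lies strictly between
them. We write $U[x]=\set{v\colon v\geq x}$ and
$D[y]=\set{v\colon v\leq y}$. A linear extension \emph{reverses} an
incomparable pair $(x,y)$ if it puts $y$ below $x$. A \emph{realizer}
is a nonempty family of linear extensions that together reverse all
incomparable pairs, and $\dim(P)$ is the least size of a realizer. For
minors, pathwidth, and treewidth, see \cite{Diestel}. We recall that
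treewidth is at most pathwidth, and that a graph has treewidth at most
$2$ exactly when it has no $K_4$-minor.

A (series-parallel) \emph{network} is a graph $N$, possibly with
parallel edges, with two \emph{terminals}, the \emph{source} $s$ and
the \emph{sink} $t$, that has one of the following forms.
\begin{enumerate}
\item $N$ is the single edge $st$.
\item \emph{Series:} $N$ is the union of a network $N_1$ from $s$ to
  $m$ and a network $N_2$ from $m$ to $t$ that share only the
  \emph{middle vertex} $m$.
\item \emph{Parallel:} $N$ is the union of two networks $N_1$ and $N_2$
  from $s$ to $t$ that share only the vertices $s$ and $t$.
\end{enumerate}
The \emph{interior} of $N$ is $N^\circ=V(N)-\set{s,t}$. The networks
that occur in a fixed construction of $N$, including $N$ itself, are
its \emph{pieces}.

We use the standard fact that \emph{every graph with no $K_4$-minor is
a subgraph of a network}; see \cite{BLS}. (Such a graph is a subgraph
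of a $2$-tree, which is grown from an edge by repeatedly joining a new
vertex to both ends of an edge. Each step puts a path of length $2$ in
parallel with that edge.)

From here to the end of Section~\ref{sec:main}, let $P$ be a poset
whose cover graph has no $K_4$-minor, and fix a network $H$ containing
that graph, together with a construction of $H$. By adding an edge in
series at each end, we may assume that $P\subseteq H^\circ$. Vertices
of $H$ outside $P$ are regarded as incomparable to all other vertices.

\begin{lemma}\label{lem:sep}
  Let $N$ be a piece of $H$. If $u\leq v$ and exactly one of $u,v$ lies
  in $N^\circ$, then $u\leq c\leq v$ for some terminal $c$ of $N$.
  Consequently, a set $U[x]$ or $D[y]$ that has elements both inside
  and outside $N^\circ$ contains a terminal of $N$.
\end{lemma}

\begin{proof}
  Networks are glued only at terminals, so every edge of $H$ with an
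  end in $N^\circ$ belongs to $N$. A chain of covers from $u$ to $v$ is
  a path in $H$, and it therefore contains a terminal of $N$. For the
  second statement, apply the first to $x$ (or $y$) and an element of
  the set on the other side.
\end{proof}

\section{Posets with Cover Graphs of Treewidth $2$}\label{sec:main}

A \emph{list} is a sequence of distinct vertices of $H$, and we denote
concatenation by juxtaposition. For $x,y\in P$ with $x\not\leq y$, a
list \emph{settles} $(x,y)$ if it contains $y$ and no entry after $y$
belongs to $U[x]$. Lists need not respect the order of $P$, but they
are easily converted to linear extensions.

\begin{lemma}\label{lem:sort}
  For every list $\lambda$ of $H^\circ$, some linear extension of $P$
  reverses all the incomparable pairs that $\lambda$ settles.
\end{lemma}

\begin{proof}
  For $v\in P$, let $f(v)$ be the last position in $\lambda$ occupied
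  by an element of $U[v]$. If $u\leq v$, then $f(u)\geq f(v)$. Hence
  sorting $P$ by decreasing $f$, with ties broken by a fixed linear
  extension, gives a linear extension. If $\lambda$ settles $(x,y)$,
  then $f(y)>f(x)$, so $y$ is placed below $x$.
\end{proof}

We will build our lists along the construction of $H$. The one obstacle
is that an up set can pass through the source of a parallel piece and
spread into both of its parts. The remedy is to move everything above
the source toward the front.

\begin{definition}\label{def:lists}
  For $k\in\set{1,2}$ and a piece $N$ with source $s$, define a list
  $\lambda_k(N)$ of $N^\circ$ as follows. If $N$ is an edge, the list
  is empty. If $N$ is a series piece, let
  \[\lambda_k(N)=\lambda_k(N_1)\;m\;\lambda_k(N_2).\]
  If $N$ is a parallel piece, write $\lambda_k(N_i)=A_iB_i$ for
  $i=1,2$, where $A_i$ is the shortest initial segment containing all
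  the entries that are greater than $s$ in $P$, and let
  \[\lambda_k(N)=A_1\,A_2\,B_{3-k}\,B_k.\]
\end{definition}

In both cases $\lambda_k(N_i)$ is a subsequence of $\lambda_k(N)$, so
$\lambda_k(N)$ is always a subsequence of $\lambda_k(H)$.

\begin{lemma}\label{lem:key}
  Let $N$ be a piece with source $s$ and sink $t$. Suppose that
  $y\in N^\circ$, $x\leq s$, $t\leq y$, and $x\not\leq y$. Then at
  least one of $\lambda_1(N)$ and $\lambda_2(N)$ settles $(x,y)$. If
  $x\notin N^\circ$, then both do.
\end{lemma}

\begin{proof}
  We use induction on $N$, for all pairs $(x,y)$ at once. Since
  $y\in N^\circ$, the piece $N$ is not an edge. Note that
  $t\notin U[x]$ and $s\notin D[y]$.

  \textbf{Case I.} $N$ is a series piece and $x\leq m$. The set $D[y]$
  contains $t$ but neither $s$ nor $m$, so it misses $N_1^\circ$ by
  Lemma~\ref{lem:sep}. Thus $y\in N_2^\circ$. As $\lambda_k(N_2)$ is a
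  final segment of $\lambda_k(N)$, induction applied to $N_2$ gives the
  result.

  \textbf{Case II.} $N$ is a series piece and $x\not\leq m$. The set
  $U[x]$ contains $s$ but neither $m$ nor $t$, so by
  Lemma~\ref{lem:sep} it misses the final segment $m\,\lambda_k(N_2)$.
  If $y$ is in this segment, both lists settle $(x,y)$. Otherwise
  $y\in N_1^\circ$. Since $D[y]$ contains $t$ but not $s$,
  Lemma~\ref{lem:sep} gives $m\leq y$, and induction applied to $N_1$
  gives the result.

  \textbf{Case III.} $N$ is a parallel piece. Say $y\in N_i^\circ$, and
  let $j=3-i$. By induction applied to $N_i$ and the pair $(s,y)$, both
  lists of $N_i$ settle $(s,y)$. Hence $y\in B_i$ for both values of
  $k$. The entries after $y$ in $\lambda_k(N)$ are therefore those
  after $y$ in $\lambda_k(N_i)$, together with $B_j$ when $k=j$.

  If $x\in N_j^\circ$, then $x\notin N_i^\circ$, so $\lambda_i(N_i)$
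  settles $(x,y)$ by induction, and hence so does $\lambda_i(N)$. If
  $x\notin N_j^\circ$, then Lemma~\ref{lem:sep} and $t\notin U[x]$ show
  that every element of $U[x]\cap N_j^\circ$ is greater than $s$, and
  so lies in $A_j$. Thus $\lambda_k(N)$ settles $(x,y)$ whenever
  $\lambda_k(N_i)$ does, and induction applied to $N_i$ completes the
  proof.
\end{proof}

We can now name the six lists of $H^\circ$. Let
$\lambda_1=\lambda_1(H)$ and $\lambda_2=\lambda_2(H)$. Let $\lambda_3$
and $\lambda_4$ be obtained in the same way after exchanging source and
sink in every piece. Let $\lambda_5$ be built as in
Definition~\ref{def:lists}, but with plain concatenation
$\lambda_5(N_1)\,\lambda_5(N_2)$ at parallel pieces, and let
$\lambda_6$ be its reverse. The interior of every piece is a set of
consecutive entries in $\lambda_5$ and in $\lambda_6$.

\begin{theorem}\label{T:main}
  If the cover graph of $P$ has no $K_4$-minor, then $\dim(P)\leq 12$.
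\end{theorem}

\begin{proof}
  Lemma~\ref{lem:sort} turns $\lambda_1,\dots,\lambda_6$ into six
  linear extensions of $P$. Repeat the whole construction for the dual
  of $P$, using the same network $H$, and turn the resulting extensions
  upside down to get six more linear extensions of $P$. We show that
  each incomparable pair $(x,y)$ is reversed by one of the twelve.

  Choose a minimal piece $N$ whose interior contains $U[x]$ or contains
  $D[y]$. Passing to the dual and the pair $(y,x)$ exchanges these two
  sets, so we may assume that $U[x]\subseteq N^\circ$. It now suffices
  to find a list among $\lambda_1,\dots,\lambda_6$ that settles
  $(x,y)$. If $y\notin N^\circ$, then $y$ comes after all of $N^\circ$
  in $\lambda_5$ or in $\lambda_6$, and we are done.

  Suppose that $y\in N^\circ$. By minimality, neither $N_1^\circ$ nor
  $N_2^\circ$ contains $U[x]$, so by Lemma~\ref{lem:sep} the set $U[x]$
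  contains a terminal of $N_1$ or $N_2$. This terminal lies in
  $N^\circ$, so $N$ is a series piece and $x\leq m$. In particular,
  $m\notin D[y]$. Exchanging sources and sinks if necessary, which
  replaces $\lambda_1,\lambda_2$ by $\lambda_3,\lambda_4$, we may
  assume that $y\in N_2^\circ$. By minimality again,
  $D[y]\not\subseteq N_2^\circ$. Thus $D[y]$ contains a terminal of
  $N_2$, which must be its sink.

  By Lemma~\ref{lem:key}, $\lambda_k(N_2)$ settles $(x,y)$ for some
  $k\in\set{1,2}$. It is a final segment of $\lambda_k(N)$, so
  $\lambda_k(N)$ settles $(x,y)$ as well. Finally, $\lambda_k(N)$
  contains all of $U[x]$ and is a subsequence of $\lambda_k$, so
  $\lambda_k$ settles $(x,y)$.
\end{proof}

A graph of pathwidth or treewidth at most $2$ has no $K_4$-minor, and
neither does a graph with no minor in $\mathcal{F}$, since
$K_4\in\mathcal{F}$. Theorem~\ref{T:main} therefore gives
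Theorem~\ref{T:tw} and both parts of Theorem~\ref{T:BKY}, with $12$ in
place of $17$.

\section{Lower Bounds and Treewidth}

The authors of \cite{BKY} suspected that their bound could be lowered
to $4$. Seweryn \cite{Seweryn}, for his part, expected that treewidth
$2$ allows dimension greater than $4$, the value attained by the
outerplanar examples of \cite{FTW}. The next theorem, which we have not
seen elsewhere, confirms his expectation. It shows that a proof of the
bound $4$ would have to use more than the exclusion of $K_4$. The
device of taking many copies of a gadget and finding copies that a
realizer treats alike is a familiar one; see, for example, \cite{TWW}.

\begin{theorem}
  There is a poset of dimension at least $5$ whose cover graph has
  treewidth at most $2$.
\end{theorem}

\begin{proof}
  Let $Q$ have elements $s$, $t$, and $a_i,b_i,\ell_i,r_i,z_i$ for
  $1\leq i\leq 82$, with the order generated by
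  \[a_i<\ell_i<b_i,\qquad a_i<r_i<b_i,\qquad s<\ell_i,\qquad
    t<r_i,\qquad z_i<\ell_i,\qquad z_i<t.\]
  The graph of these relations is a network from $s$ to $t$. Indeed,
  put the paths $\ell_ia_ir_i$ and $\ell_ib_ir_i$ in parallel, append
  the edge $r_it$, put the result in parallel with $\ell_iz_it$, and
  prepend the edge $s\ell_i$; then put these $82$ networks in parallel.
  Hence the cover graph of $Q$ has treewidth at most $2$.

  In a linear extension $L$, give the index $i$ \emph{type} $1$ if
  $\ell_i<_Lt$, type $2$ if $r_i<_Ls$, and type $3$ otherwise. The
  first two conditions exclude each other, since $s<\ell_i$ and
  $t<r_i$. Suppose that four linear extensions form a realizer. As
  $82>3^4$, there are indices $i\neq j$ that have the same type in each
  of the four. Call this the type of the extension. The pairs
  \[(z_j,\ell_i),\quad (z_i,\ell_j),\quad (s,r_i),\quad (a_j,b_i),\quad
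    (a_i,b_j)\]
  are incomparable in $Q$. An extension reversing one of the first two
  has type $1$, and an extension reversing the third has type $2$. An
  extension reversing $(a_j,b_i)$ puts $s$ and $t$ below both $\ell_j$
  and $r_j$, so it has type $3$, and the same goes for $(a_i,b_j)$. No
  extension reverses both of the first two pairs, as this would give
  $\ell_i<z_j<\ell_j<z_i<\ell_i$. None reverses both of the last two,
  as this would give $b_i<a_j<b_j<a_i<b_i$. The five pairs thus need
  five different extensions, a contradiction.
\end{proof}

This leaves the following problem.

\begin{question}
  Where between $5$ and $12$ is the largest dimension of a poset whose
  cover graph has treewidth at most $2$?
\end{question}

\end{document}
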